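\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\K}{{K_{p,q}}}

\begin{document}

\title{Knot Cabling and the Slope Conjecture: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the cabling theorem of Kalfagianni and Tran: if a knot $K$ of period at most two satisfies the Slope Conjecture and $p/q$ is not one of its Jones slopes, then its $(p,q)$-cable satisfies the conjecture as well. The degree of the colored Jones polynomial of the cable is read off from the partial sums of a single series, and the required surfaces are obtained by attaching meridian disks along the cabling annulus. No assumption is needed on the linear term of the degree, on small colors, or on the signs of leading coefficients.
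\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Slope Conjecture}
Let $K\subset S^3$ be a knot with closed tubular neighborhood $n(K)$, exterior $M_K$, meridian $\mu$ and preferred longitude $\lambda$. A simple closed curve on $\partial M_K$ in a non-zero class $x\mu+y\lambda$ has slope $x/y\in\QQ\cup\{1/0\}$. The slopes of the boundary curves of essential surfaces in $M_K$ form the set $bs_K$ of \emph{boundary slopes}.

We write $J_K(n)\in\ZZ[v^{\pm1/2}]$ for the $0$-framed colored Jones polynomial, whose value on the unknot is $(v^{n/2}-v^{-n/2})/(v^{1/2}-v^{-1/2})$. Its highest and lowest degrees in $v$ are denoted by $d_+$ and $d_-$. By \cite{Ga-quasi}, for $n\gg0$ they have the form
\begin{align*}
d_+[J_K(n)]&=a(n)n^2+b(n)n+d(n),\\
d_-[J_K(n)]&=a^*(n)n^2+b^*(n)n+d^*(n),
\end{align*}
with periodic coefficients. The least common period of the coefficients is the \emph{period} of $K$. The \emph{Jones slopes} of $K$ are the elements of the finite sets $js_K=\{4a(n)\}$ and $js^*_K=\{4a^*(n)\}$. Garoufalidis \cite{Ga-slope} proposed the following.

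\begin{conjecture}[Slope Conjecture]
Every Jones slope of a knot is a boundary slope of that knot.
\end{conjecture}

\subsection{Cable knots}
Let $p,q$ be coprime integers with $|q|>1$. The cable $\K$ is the curve of slope $p/q$ on $\partial n(K)$. Knot orientations play no role in the statements, so we assume throughout that $q\ge2$. We give new proofs of the next two theorems.

\begin{theorem}[{\cite[Theorem 1.2]{KT}}]\label{thm:bs}
Unless $K$ is trivial and $p=\pm1$, we have
$$q^2bs_K\cup\{pq\}\subset bs_{\K}.$$
\end{theorem}

In the excluded case $\K$ is trivial, and $0$ is its only boundary slope and its only Jones slope. The main result is the following.

\begin{theorem}[{cf.\ \cite[Theorems 1.3 and 3.4]{KT}}]\label{thm:main}
Let $K$ be a knot of period at most two, and suppose that $p/q$ is not a Jones slope of $K$.
\begin{enumerate}
\item The cable $\K$ has period at most two, and
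$$js_{\K}\subset q^2js_K\cup\{pq\},\qquad js^*_{\K}\subset q^2js^*_K\cup\{pq\}.$$
\item Each of the conditions $b(n)\le0$ and $b^*(n)\ge0$ passes from $K$ to $\K$.
\item If $K$ satisfies the Slope Conjecture, then so does $\K$.
\end{enumerate}
\end{theorem}

Kalfagianni and Tran assume $b(n)\le0\le b^*(n)$ in (1) and (3) as well. We have adjusted two points of notation in their Theorem 1.3 (arXiv version). It displays the quadratic coefficient $pq/4$ where the Jones slope $pq$ is meant. It also writes the hypothesis as $p/q\notin js_K$, while their abstract and Theorem 3.4 show that $p/q\notin js_K^*$ is meant for the lowest degree. Remark \ref{rem} below weakens this hypothesis and removes it when $q>2$.

The application to adequate knots follows by induction.

\begin{corollary}[{\cite[Theorem 1.4 and Corollary 1.5]{KT}}]\label{cor}
Let $K'$ be an iterated cable of $K$. Then $js_{K'}\subset bs_{K'}$ when $K$ is $B$-adequate, and $js^*_{K'}\subset bs_{K'}$ when $K$ is $A$-adequate. Thus the Slope Conjecture holds for iterated cables of adequate knots, including iterated torus knots.
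\end{corollary}

Theorem \ref{thm:bs} goes back in substance to Klaff and Shalen \cite{KS}. The proofs in \cite{KS}, \cite{KT} and \cite[Lemma 3.2]{MT} first represent a homology class of the cable space by an essential surface, and then glue along the companion torus. The last two also use the horizontal/vertical classification of surfaces in Seifert fibered spaces. We cut along the cabling annulus instead, so that the only new pieces are meridian disks of a solid torus. The gluing argument is modeled on the one that Motegi and Takata use for connected sums \cite[Lemma 2.2]{MT}.

The degree of $J_\K(n)$ is found in \cite{KT} by maximizing several quadratic functions, case by case, to locate a unique top term in the cabling formula. Baker, Motegi and Takata \cite[Remark 1.5]{BMT} observed that this uses the quasi-polynomial formula for all colors, although it is assumed only for large ones. They repaired the argument under an additional Sign Condition on leading coefficients, which prevents cancellation but fails for some knots \cite[Section 3]{BMT}.

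We allow cancellation. Up to a monomial, the polynomials $J_\K(n)$ with $n$ of fixed parity are the partial sums of one series. If that series converges to zero, then the first omitted term gives the degree, and the resulting slope still lies in $q^2js_K$. This removes the case analysis together with the extra hypotheses. The description by partial sums is equivalent to a recurrence used by Ruppe and Zhang \cite[Section 3.1]{RZ}, and limits of this kind are familiar from the stability of the colored Jones polynomial \cite{GL}.

\subsection{Organization}
Section 2 proves Theorem \ref{thm:bs}. Section 3 computes the degrees and deduces Theorem \ref{thm:main} and Corollary \ref{cor}.

\section{Boundary Slopes of Cable Knots}

\subsection{Preliminaries}
A properly embedded orientable surface is \emph{essential} if it is incompressible and $\partial$-incompressible and has no boundary-parallel component. Admitting non-orientable surfaces does not change $bs_K$, since such a surface can be replaced by the frontier of its regular neighborhood. We use the following standard fact \cite[Section 1.2]{Ha}.

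\begin{itemize}
\item[(E)] In a knot exterior, each component with non-empty boundary of an orientable incompressible surface is either essential or a boundary-parallel disk or annulus.
\end{itemize}

Put $W=n(K)$ and $T=\partial W$. Choose a thin tube $N=n(\K)$ that meets $T$ in an annulus $B$ with core $\K$. The \emph{cabling annulus} $A=\overline{T\setminus B}$ cuts $M_\K$ into two pieces. We identify these with $M_K$ and $W$ by pushing the two halves of $\partial N$ onto $B$. Thus
$$M_\K=M_K\cup_AW,$$
and $\partial M_\K$ is the union of two copies of $B$. Since $\K$ is homologous to $qK$ in $n(K)$, we have:

\begin{itemize}
\item[(L)] A cycle of class $x\mu+y\lambda$ on the boundary of the piece $M_K$ has linking number $qx$ with $\K$.
\end{itemize}

\subsection{The proof of Theorem \ref{thm:bs}}
By (L), the core of $A$ has linking number $pq\neq0$ with $\K$. So $A$ is incompressible, and its boundary curves, which are longitudes of $N$, have slope $pq$. If $A$ were boundary-parallel, one of the two pieces would be a solid torus around which $A$ winds once. For $W$ this contradicts $q\ge2$. For $M_K$ it means that $K$ is trivial and $p=\pm1$. Hence $pq\in bs_\K$ by (E).

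Now let $x/y\in bs_K$, with $x,y$ coprime. We must show that $q^2x/y\in bs_\K$. The case $x/y=p/q$ has just been treated. If $K$ is trivial, then $x/y=0$, and a minimal genus Seifert surface of $\K$ has slope $0$. We may therefore assume that $K$ is non-trivial and, after changing the sign of $(x,y)$ if necessary, that
$$\Delta:=qx-py>0.$$
Let $S\subset M_K$ be a connected essential surface with $\ell\ge1$ boundary curves of slope $x/y$. It is not a disk, so $\chi(S)\le0$.

\smallskip
\textbf{Step 1: the surface.}
Let $F_1\subset M_K$ consist of $q$ parallel copies of $S$, and let $F_2\subset W$ consist of $\ell\Delta$ meridian disks. Take $\partial F_1$, $\partial F_2$ and $\partial A$ to be straight in a flat metric on $T$. Each curve of $\partial F_1$ crosses $A$ exactly $\Delta$ times, and each curve of $\partial F_2$ crosses it $q$ times. So both surfaces meet $A$ in $q\ell\Delta$ spanning arcs. After an isotopy of $W$ that preserves $A$, the two families of arcs coincide. Then $F=F_1\cup F_2$ is properly embedded in $M_\K$, it has no closed component, and
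$$\chi(F)=q\chi(S)+\ell\Delta-q\ell\Delta<0.$$

\smallskip
\textbf{Step 2: its slope.}
Orient every curve of $\partial F_1$ as $x\mu+y\lambda$ and every curve of $\partial F_2$ as $-\mu$. (These orientations need not come from the surfaces.) The two classes have intersection numbers $\Delta>0$ and $-q<0$ with $p\mu+q\lambda$. So the arcs in $A$ cancel in the cycle $z=\partial F_1+\partial F_2$, and $z$ is just $\partial F$ with an orientation. Each of its curves crosses a given component of $\partial A$, always in the same direction. Hence these curves are non-trivial on $\partial N$ and have a common slope.

Write $[z]=u\mu'+w\lambda'$ in the meridian--longitude basis of $\K$. Then $u$ is the linking number of $z$ with $\K$. Here $\partial F_1$ contributes $q\ell\cdot qx$ by (L), and $\partial F_2$ contributes nothing because it bounds disks in $M_\K$. To find $w$, push $z$ through $N$ into $B\subset T$, where it represents $w[\K]$. In $H_1(T)$ this gives
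$$w(p\mu+q\lambda)=q\ell(x\mu+y\lambda)-\ell\Delta\mu=\ell y(p\mu+q\lambda).$$
Thus $(u,w)=\ell(q^2x,y)$, and $\partial F$ has slope $q^2x/y$.

\smallskip
\textbf{Step 3: incompressibility.}
Let $\Sigma$ be the frontier of a regular neighborhood of $F$. It is orientable, it has the same slope as $F$, and $\chi(\Sigma)<0$. By (E), it suffices to show that $\Sigma$ is incompressible, for then a component of negative Euler characteristic is essential.

The part $\Sigma_1=\Sigma\cap M_K$ consists of $2q$ copies of $S$, and $\Sigma_2=\Sigma\cap W$ consists of $2\ell\Delta$ meridian disks. The arcs of $\Sigma\cap A$ cut $A$ into rectangles; by the \emph{sides} of a rectangle we mean its two edges in $\Sigma$. Each $\partial\Sigma_i$ consists of at least two parallel curves, which the core of $A$ meets in cyclic order. Therefore:

\begin{itemize}
\item[$(*)$] For $i=1,2$, the two sides of a rectangle lie on different components of $\partial\Sigma_i$.
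\end{itemize}

Suppose that $\Sigma$ has a compressing disk $D$, chosen transverse to $A$ with $|D\cap A|$ minimal. Then $D\cap A\ne\emptyset$, since $\Sigma_1$ and $\Sigma_2$ are incompressible. Each component of $D\cap A$ lies in a rectangle. None is a circle or an arc with both ends on one side. Otherwise an innermost circle, or an outermost such arc, would cut off a disk in the rectangle, and surgery of $D$ along that disk would give a compressing disk with fewer intersections.

Take an arc $\alpha$ of $D\cap A$ that is outermost in $D$. It cuts off a subdisk lying in $M_K$ or in $W$, bounded by $\alpha$ and an arc $\beta\subset\Sigma_i$. Both $S$ and a meridian disk are $\partial$-incompressible, so $\beta$ is parallel in $\Sigma_i$ to an arc of $\partial\Sigma_i$. In particular, the ends of $\alpha$ lie on one component of $\partial\Sigma_i$. But $\alpha$ joins the two sides of a rectangle, which contradicts $(*)$. \qed

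\section{Cables of Knots with Period at Most Two}

\subsection{The colored Jones polynomial}
We use the cabling formula of Morton and van der Veen \cite{Mo,Ve}. With the convention $J_K(-m)=-J_K(m)$, it reads
\begin{equation}\label{eq:cable}
J_\K(n)=v^{pq(n^2-1)/4}\sum_{k=-(n-1)/2}^{(n-1)/2}v^{-pk(qk+1)}J_K(2qk+1)\qquad(n\ge1),
\end{equation}
where $k$ increases in steps of $1$. The degree of the sum will come from the following observation.

\begin{lemma}\label{lem}
Let $f_1,f_2,\ldots\in\ZZ[v^{\pm1/4}]$, and put $s_n=f_1+\dots+f_n$.
\begin{enumerate}
\item If $d_+[f_j]$ is eventually strictly increasing, then $d_+[s_n]=d_+[f_n]$ for $n\gg0$.
\item If $d_+[f_j]$ is eventually strictly decreasing, then either $d_+[s_n]$ is constant for $n\gg0$, or $d_+[s_n]=d_+[f_{n+1}]$ for $n\gg0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The degrees lie in $\frac14\ZZ$, so they tend to $+\infty$ in (1) and to $-\infty$ in (2). In (1), the term $f_n$ eventually has larger degree than all earlier terms. In (2), the series $\sum f_j$ converges to a formal Laurent series $s$ in $v^{-1/4}$, and $d_+[s-s_n]=d_+[f_{n+1}]$ for $n\gg0$. If $s=0$, this is the second alternative. If $s\ne0$, then $d_+[s_n]=d_+[s]$ for $n\gg0$.
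\end{proof}

\subsection{The degree of a cable}

\begin{proposition}\label{prop}
Fix the parity of $n$. Suppose that $d_+[J_K(m)]=am^2+bm+d$ for all large $m\equiv q(n-1)+1\pmod2$, where $a,b,d$ are constants and $(4a,b)\ne(p/q,0)$. Then there are constants $a',b',d'$ such that
$$d_+[J_\K(n)]=a'n^2+b'n+d'$$
for all large $n$ of the chosen parity, and
$$(4a',2b')=(pq,\,0)\qquad\text{or}\qquad(4a',2b')=\bigl(4q^2a,\ 2qb-(q-1)|4aq-p|\bigr).$$
\end{proposition}

\begin{proof}
The colors $m=|2qk+1|$ in \eqref{eq:cable} are the first $n$ terms of the sequence
$$(m_j)_{j\ge1}=\begin{cases}1,\ 2q-1,\ 2q+1,\ 4q-1,\ 4q+1,\ \dots&\text{if $n$ is odd},\\ q-1,\ q+1,\ 3q-1,\ 3q+1,\ \dots&\text{if $n$ is even}.\end{cases}$$
This sequence is strictly increasing because $q\ge2$. All its terms have the same parity, and
$$m_n=qn-(q-1),\qquad m_{n+1}=qn+(q-1).$$
Since $k(qk+1)=(m^2-1)/(4q)$, formula \eqref{eq:cable} becomes
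$$J_\K(n)=v^{pq(n^2-1)/4}(f_1+\dots+f_n),\qquad f_j=(-1)^{n-j}v^{-p(m_j^2-1)/(4q)}J_K(m_j).$$
The terms $f_j$ do not depend on $n$, as its parity is fixed. For $j\gg0$ we have $d_+[f_j]=\phi(m_j)$, where
$$\phi(m)=cm^2+bm+d+\frac p{4q},\qquad c=a-\frac p{4q}.$$

By hypothesis the polynomial $\phi$ is not constant. It is thus eventually strictly monotone, and Lemma \ref{lem} applies. If $d_+[f_1+\dots+f_n]$ is eventually constant, then $(4a',2b')=(pq,0)$. Otherwise this degree eventually equals either $\phi(m_n)$, with $c\ge0$, or $\phi(m_{n+1})$, with $c\le0$. In both cases it has the form
$$cq^2n^2+\bigl(qb-2q(q-1)|c|\bigr)n+\text{constant}.$$
Adding $pq(n^2-1)/4$ gives the second pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $p/q\notin js_K$, Proposition \ref{prop} applies to both parities of $n$. It shows that $d_+[J_\K(n)]$ has period at most two, that $js_\K\subset q^2js_K\cup\{pq\}$, and that the linear coefficient stays non-positive if $b(n)\le0$. If $js_K\subset bs_K$ and $\K$ is non-trivial, then Theorem \ref{thm:bs} gives
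$$js_\K\subset q^2bs_K\cup\{pq\}\subset bs_\K.$$
If $\K$ is trivial, then $js_\K=bs_\K=\{0\}$.

For the lowest degree, apply this to the $(-p,q)$-cable of the mirror image $K^*$, which is the mirror image of $\K$. The assertions follow because $d_-[J_L(n)]=-d_+[J_{L^*}(n)]$ and $bs_L=-bs_{L^*}$ for every knot $L$.
\end{proof}

Note that the argument for each of $d_+$ and $d_-$ uses only the hypotheses on that degree.

\begin{remark}\label{rem}
(1) The series $\sum f_j$ can sum to zero. This happens when $K$ is trivial and $p=1$, since then $c<0$ and yet $4a'=0\neq pq$.

(2) The hypothesis on $p/q$ was used only to ensure that neither $(4a(n),b(n))$ nor $(4a^*(n),b^*(n))$ equals $(p/q,0)$; the same weakening appears in \cite[Proposition 3.2]{BMT}. For $q>2$ this is automatic. Indeed, $J_K(n)/J_{\mathrm{unknot}}(n)\in\ZZ[v^{\pm1}]$, so $d_\pm[J_K(n+2)]-d_\pm[J_K(n)]$ is an integer. In the exceptional case this difference equals $(n+1)p/q$ for all large $n$ of one parity, which forces $q=2$.
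\end{remark}

\subsection{Iterated cables of adequate knots}
We need two known facts about a knot $K$ that has a $B$-adequate diagram with $c_+$ positive crossings. First, $d_+[J_K(n)]=\frac12c_+n^2+bn+d$ for some constants $b,d$ \cite[Proposition 2.1]{Le}. Second, $2c_+\in bs_K$ \cite{FKP}.

\begin{proof}[Proof of Corollary \ref{cor}]
Consider the class of knots $K$ for which $d_+[J_K(n)]$ has period at most two and $js_K\subset\ZZ\cap bs_K$. By the facts just quoted, it contains all $B$-adequate knots, including the unknot. Since $p/q\notin\ZZ$, the first paragraph of the proof of Theorem \ref{thm:main} shows that the class is closed under cabling. This proves the claim for $B$-adequate knots, and taking mirror images proves it for $A$-adequate knots.
\end{proof}

\end{document}
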